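\documentclass{amsart}

\usepackage{amsmath,amssymb,enumerate}

\def\sF{{\mathfrak F}} \def\sH{{\mathfrak H}} \def\sK{{\mathfrak K}}
\def\sM{{\mathfrak M}} \def\sN{{\mathfrak N}} \def\sR{{\mathfrak R}}
\def\sU{{\mathfrak U}} \def\sV{{\mathfrak V}} \def\sX{{\mathfrak X}}
\def\sY{{\mathfrak Y}} \def\sZ{{\mathfrak Z}}
\def\dC{{\mathbb C}}
\def\la{\lambda}

\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\mul}{mul}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[The Jordan-like decomposition via dual chains]
{A short proof of the Jordan-like decomposition for linear relations via dual chains}
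\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Berger, de Snoo, Trunk, and Winkler showed that a linear relation in a
finite-dimensional complex space is a reducing sum of a completely singular
relation, Jordan parts, and a multishift, and that the chains in these parts
are counted by the Weyr characteristic. This note gives a short self-contained
proof. A chain of vectors is paired with a chain of linear functionals. The
matrix of the pairing is triangular, and the common kernel of the functionals
is a reducing complement of the chain. One computation covers all four types
of chains. Neither the Kronecker form nor the Jordan form is assumed; both
follow from the argument.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:intro}

Let $\sH$ be a finite-dimensional complex linear space. By Jordan's theorem,
the graph of an operator on $\sH$ splits into blocks, each spanned by one
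Jordan chain. An arbitrary subspace $A$ of $\sH\times\sH$, that is, a linear
relation, requires three further types of chains: Jordan chains at $\infty$,
singular chains, and shift chains. Berger, de Snoo, Trunk, and Winkler
\cite[Thm.~6.1]{BSTW}, sharpening \cite{SSW}, proved that there is a reducing
sum decomposition
\begin{equation}\label{intro}
A=A_S\oplus J_{\la_1}(A)\oplus\cdots\oplus J_{\la_l}(A)\oplus J_\infty(A)\oplus A_M
\end{equation}
into a completely singular part, Jordan parts at the proper eigenvalues, and
a multishift. They construct the singular, Jordan, and shift chains
separately, by lifting bases from sequences of quotient spaces, and combine
the parts with the help of results on root spaces from \cite{BSTW0}.

The aim here is to obtain \eqref{intro}, including the description of all its
parts by the Weyr characteristic, from one observation. Suppose that a chain
of $A$ pairs nontrivially with an equally long chain of the dual relation,
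and that at each end at least one of the two chains can be continued by zero.
Then the chain of $A$ splits off, with an explicit complement. The two
possibilities at each of the two ends give the four types of chains. Unless
$A$ is an invertible operator, such a pair of chains is found by separating
one vector from one subspace.

The model for this argument is Pt\'ak's duality proof of the Jordan form of a
nilpotent operator \cite{P}, in the formulation with a triangular matrix due
to de Boor \cite{dB}. The splitting of a relation into single chains is
classical: it was proved by Towber \cite{T}, and it can be read off from the
Kronecker form of a matrix pencil; cf.\ \cite{BTW,G}. The contribution of this
note is the extension of Pt\'ak's method to relations, and the resulting
proof. None of the results just quoted is used. Section~\ref{Sec:main} ends
with a comparison with other proofs.

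Section~\ref{Sec:preli} fixes the terminology. The whole construction is
contained in the two lemmas of Section~\ref{Sec:split}. In
Section~\ref{Sec:weyr} the root spaces and the Weyr characteristic are read
off from the blocks. The main theorem and the uniqueness statement follow in
Section~\ref{Sec:main}.

\section{Preliminaries}\label{Sec:preli}

\subsection{Linear relations}
Throughout, $\sH$ is a finite-dimensional linear space over $\dC$ and $A$ is a
linear relation in $\sH$. Operators are identified with their graphs. The
spaces $\dom A$ and $\ran A$ consist of the first and of the second components
of the elements of $A$, and
\begin{gather*}
\ker A=\{x:(x,0)\in A\},\quad \mul A=\{y:(0,y)\in A\},\quad \sH(A)=\dom A+\ran A,\\
A^{-1}=\{(y,x):(x,y)\in A\},\qquad A-\la=\{(x,y-\la x):(x,y)\in A\}.
\end{gather*}
The power $A^k$ consists of the pairs $(x_k,x_0)$ that can be joined by a chain
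$(x_k,x_{k-1})$, \dots, $(x_1,x_0)$ in $A$, and $A^0$ is the identity.

\subsection{Root spaces}
For $k\ge0$ put $\sN_k(A,\la)=\ker(A-\la)^k$ if $\la\in\dC$, and
$\sN_k(A,\infty)=\mul A^k$. These spaces increase with $k$. The \emph{root
spaces}, the \emph{singular chain space}, and the \emph{total root space} are
\[
\sR_\la(A)=\bigcup_{k}\sN_k(A,\la),\quad
\sR_c(A)=\sR_0(A)\cap\sR_\infty(A),\quad
\sR_r(A)=\sum_{\la\in\dC\cup\{\infty\}}\sR_\la(A).
\]
A point $\la\in\dC\cup\{\infty\}$ is an \emph{eigenvalue} if
$\sN_1(A,\la)\ne\{0\}$ or, equivalently, $\sR_\la(A)\neq\{0\}$. It is a
\emph{proper eigenvalue} if $\sR_\la(A)\not\subset\sR_c(A)$. The set of proper
eigenvalues is denoted by $\sigma_\pi(A)$.

The relation $A$ is \emph{completely singular} if
$A\subset\sR_c(A)\times\sR_c(A)$, and it is a \emph{multishift} if it has no
eigenvalues. A \emph{Jordan operator} corresponding to $\la\in\dC$ is an
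everywhere defined operator whose only eigenvalue is $\la$. A \emph{Jordan
relation} is the inverse of a Jordan operator corresponding to $0$.

\subsection{The Weyr characteristic}
Following \cite{BSTW}, define for $k\ge1$ and $\la\in\dC\cup\{\infty\}$
\begin{equation}\label{quot}
\begin{aligned}
\sK_k(A)&=\frac{\ker A^k\cap\sR_c(A)}{\ker A^{k-1}\cap\sR_c(A)},&
\sZ_k(A,\la)&=\frac{\sN_k(A,\la)+\sR_c(A)}{\sN_{k-1}(A,\la)+\sR_c(A)},\\
\sM_0(A)&=\frac{\sH(A)}{\ran A+\sR_r(A)},&
\sM_k(A)&=\frac{\ran A^k+\sR_r(A)}{\ran A^{k+1}+\sR_r(A)}.
\end{aligned}
\end{equation}
The \emph{Weyr characteristic} of $A$ is the family of numbers
\[
B_k=\dim\sK_k(A),\qquad W_k(\la)=\dim\sZ_k(A,\la),\qquad C_k=\dim\sM_k(A).
\]
The labels $\la$ are part of these data. In \cite{BSTW} the number
$W_k(\infty)$ is called $A_k$.

\subsection{Reducing sum decompositions}\label{Sub:red}
Let $\sH_1\oplus\cdots\oplus\sH_r$ be a direct sum in $\sH$. If $A$, as a
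subspace of $\sH\times\sH$, is the sum of relations
$A_j\subset\sH_j\times\sH_j$, then $A=A_1\oplus\cdots\oplus A_r$ is called a
\emph{reducing sum decomposition}. In this case $A_j$ equals the \emph{graph
restriction} $A\cap(\sH_j\times\sH_j)$.

Suppose that the $\sH_j$ add up to $\sH$. A pair then belongs to $A$ exactly
when its $j$th component belongs to $A_j$ for every $j$. This property passes
to $A-\la$ and to powers. Hence $\dom A$, $\ran A^k$, and $\sN_k(A,\la)$ are
the direct sums of the corresponding spaces of the $A_j$. Sums, intersections,
and quotients of such direct sums are formed componentwise. Therefore
\emph{each of $\sH(A)$, $\sR_\la(A)$, $\sR_c(A)$, $\sR_r(A)$, and each space in
\eqref{quot}, is the direct sum of its counterparts for $A_1,\dots,A_r$};
cf.\ \cite[Sections~2 and~3]{GMPT}.

\subsection{Blocks}
A relation in a space $\sX$ is called a \emph{block of length $n$} if it is
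spanned by one of the following chains:
\[
\begin{array}{ll}
\text{singular block:}&(0,x_n),\ (x_n,x_{n-1}),\ \dots,\ (x_2,x_1),\ (x_1,0);\\[2pt]
\text{Jordan block at }\la\in\dC:&(x_n,x_{n-1}+\la x_n),\ \dots,\ (x_2,x_1+\la x_2),\ (x_1,\la x_1);\\[2pt]
\text{Jordan block at }\infty:&(0,x_1),\ (x_1,x_2),\ \dots,\ (x_{n-1},x_n);\\[2pt]
\text{shift block:}&(x_0,x_1),\ (x_1,x_2),\ \dots,\ (x_{n-1},x_n).
\end{array}
\]
In the first three cases $n\ge1$ and $x_1,\dots,x_n$ is a basis of $\sX$. In
the last case $n\ge0$ and $x_0,\dots,x_n$ is a basis of $\sX$. The shift block
of length $0$ is the relation $\{(0,0)\}$ in a one-dimensional space; it is
called \emph{trivial}.

\section{The splitting of a linear relation into blocks}\label{Sec:split}

Let $\sH'$ be the space of linear functionals on $\sH$. The \emph{dual
relation} of $A$ is
\[
A'=\{(f,g)\in\sH'\times\sH':\ f(x)=g(y)\text{ for all }(x,y)\in A\}.
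\]
Up to a sign in the second component this is the annihilator of $A$, so that
$A''=A$ under the identification $\sH''=\sH$. Note that $(f,0)\in A'$ means
that $f$ vanishes on $\dom A$, and $(0,f)\in A'$ means that $f$ vanishes on
$\ran A$.

\begin{definition}\label{Def:pair}
Vectors $x_1,\dots,x_n\in\sH$ and functionals $f_1,\dots,f_n\in\sH'$, where
$n\ge1$, form a \emph{matched pair} for $A$ if $f_1(x_1)\ne0$ and
\begin{enumerate}[(i)]
\item $(x_i,x_{i-1})\in A$ and $(f_i,f_{i-1})\in A'$ for $2\le i\le n$;
\item $(x_1,0)\in A$ or $(f_1,0)\in A'$;
\item $(0,x_n)\in A$ or $(0,f_n)\in A'$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{Lem:split}
Given a matched pair for $A$, let $T\subset A$ be spanned by the pairs
$(x_i,x_{i-1})$, $2\le i\le n$, and by those of $(x_1,0)$, $(0,x_n)$ which
belong to $A$. Put
\[
\sX=\spn\{x_1,\dots,x_n\},\qquad \sY=\ker f_1\cap\dots\cap\ker f_n.
\]
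Then $T$ is a block in $\sX$, and
\[
\sH=\sX\oplus\sY,\qquad A=T\oplus\big(A\cap(\sY\times\sY)\big).
\]
\end{lemma}

\begin{proof}
By (i) one has $f_i(x_j)=f_{i-1}(x_{j-1})$ for $i,j\ge2$, so the matrix
$G=(f_i(x_j))$ is constant along its diagonals. If $(x_1,0)\in A$, then
$f_i(x_1)=0$ for $i\ge2$. If $(f_1,0)\in A'$, then $f_1(x_j)=0$ for $j\ge2$. In
either case $G$ is triangular with diagonal entries $f_1(x_1)\ne0$, and hence
invertible.

In particular, $x_1,\dots,x_n$ are linearly independent. Thus $T$ is a singular
block if both $(x_1,0)$ and $(0,x_n)$ belong to $A$, and a Jordan block at $0$
if only $(x_1,0)$ does. With the vectors renumbered in reverse order, $T$ is a
Jordan block at $\infty$ if only $(0,x_n)$ belongs to $A$, and a shift block
if neither does.

Define $P:\sH\to\sX$ by $Px=\sum_{i=1}^nf_i(x)x_i$. Its kernel is $\sY$, and its
restriction to $\sX$ has the matrix $G$ and is therefore bijective. This gives
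$\sH=\sX\oplus\sY$. For $(x,y)\in A$ one has $f_{i-1}(y)=f_i(x)$, so that
\begin{equation}\label{key}
(Px,Py)=f_1(x)\,(x_1,0)+\sum_{i=2}^nf_i(x)\,(x_i,x_{i-1})+f_n(y)\,(0,x_n).
\end{equation}
If $(x_1,0)\notin A$, then $f_1(x)=0$ by (ii). If $(0,x_n)\notin A$, then
$f_n(y)=0$ by (iii). Hence $(x,y)\mapsto(Px,Py)$ maps $A$ into $T$. This map is
injective on $T$, so it maps $T$ onto itself. Its kernel
$A\cap(\sY\times\sY)$ is therefore a complement of $T$ in~$A$.
\end{proof}

\begin{lemma}\label{Lem:exist}
If $\ker A\ne\{0\}$ or $\dom A\ne\sH$, then there is a matched pair for $A$.
\end{lemma}

\begin{proof}
The condition $\dom A\ne\sH$ means that $\ker A'\ne\{0\}$, and
Definition~\ref{Def:pair} is symmetric in $A$ and $A'$. So it suffices to treat
the first case. Fix $x_1\in\ker A$, $x_1\ne0$.

\medskip\noindent
\emph{Step 1}: There is an $n\ge1$ such that
\begin{equation}\label{stop}
x_1\notin\ran A^n\quad\text{or}\quad x_1\in\mul A^n.
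\end{equation}
Indeed, let $d=\dim\sH$ and suppose that $x_1\in\ran A^d$. Then there are
vectors $z_i$, $i\le d+1$, with $(z_i,z_{i-1})\in A$, where $z_1=x_1$ and
$z_i=0$ for $i\le0$. Since $z_1,\dots,z_{d+1}$ are linearly dependent and
$z_1\neq0$, one has $\sum_{i=1}^{n+1}c_iz_i=0$ with $c_{n+1}=1$ for some
$1\le n\le d$. Consequently,
\[
(0,x_1)=\sum_{i=1}^{n+1}c_i\,(z_i,z_{i-n})\in A^n.
\]

\medskip\noindent
\emph{Step 2}: Take the smallest $n\ge1$ with \eqref{stop}. Then
$x_1\in\ran A^{n-1}$ and $x_1\notin\mul A^{n-1}$; this is also true if $n=1$.
In $\sH^n$ consider the vector $e=(x_1,0,\dots,0)$, the subspace
\[
\sV=\{(v_1,\,v_2-u_1,\,\dots,\,v_n-u_{n-1}):\ (u_i,v_i)\in A,\ 1\le i\le n\},
\]
and the subspace $\sU\subset\sV$ obtained by allowing only $v_n=0$. The
displayed element equals $e$ precisely when $v_1=x_1$ and $u_i=v_{i+1}$ for
$i<n$. Hence
\[
e\in\sV\iff x_1\in\ran A^n,\qquad e\in\sU\iff x_1\in\mul A^{n-1}.
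\]
In particular, $e\notin\sU$. A functional $\varphi=(f_1,\dots,f_n)$ on $\sH^n$
satisfies $\varphi(e)=f_1(x_1)$, and its value at the displayed element is
\[
\sum_{i=1}^{n-1}\big(f_i(v_i)-f_{i+1}(u_i)\big)+f_n(v_n).
\]
Thus $\varphi$ vanishes on $\sU$ if and only if $(f_{i+1},f_i)\in A'$ for all
$i<n$, and it vanishes on $\sV$ if and only if in addition $(0,f_n)\in A'$.

If $x_1\notin\ran A^n$, choose $\varphi$ vanishing on $\sV$ but not at $e$, and
any chain $(x_n,x_{n-1})$, \dots, $(x_2,x_1)$ in $A$; such a chain exists since
$x_1\in\ran A^{n-1}$. If $x_1\in\mul A^n$, choose $\varphi$ vanishing on $\sU$
but not at $e$, and any chain $(0,x_n)$, $(x_n,x_{n-1})$, \dots, $(x_2,x_1)$ in
$A$. In both cases the result is a matched pair.
\end{proof}

\begin{theorem}\label{Thm:blocks}
Every linear relation $A$ in $\sH$ is a reducing sum of blocks whose spaces
add up to $\sH$.
\end{theorem}

\begin{proof}
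By induction on $\dim\sH$ it suffices to split off one block when
$\sH\ne\{0\}$. The two lemmas do this unless $\ker A=\{0\}$ and $\dom A=\sH$.
In that case
\[
\dim\sH+\dim\mul A=\dim A=\dim\ran A\le\dim\sH,
\]
so $A$ is an everywhere defined operator and has an eigenvalue $\la\in\dC$. Now
the lemmas apply to $A-\la$ and split off a block $T$. Since $A-\la$ is
everywhere defined, $(f_1,0)\notin(A-\la)'$, and so $(x_1,0)\in A-\la$. Since it
is an operator, $(0,x_n)\notin A-\la$. Hence $T$ is a Jordan block at $0$. The
same decomposition $\sH=\sX\oplus\sY$ splits off from $A$ the Jordan block
$T+\la$ at $\la$.
\end{proof}

\section{The root spaces and the Weyr characteristic}\label{Sec:weyr}

It remains to express the spaces of Section~\ref{Sec:preli} in terms of the
blocks.

\begin{lemma}\label{Lem:single}
Let $T$ be a block of length $n$ in $\sX$, and let $\sF_k$ be the span of the
vectors $x_i$ with $1\le i\le\min(k,n)$.
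\begin{enumerate}[\rm(a)]
\item If $T$ is singular, then $\ker T^k=\sF_k$, and $\sR_\la(T)=\sX$ for all
$\la\in\dC\cup\{\infty\}$.
\item If $T$ is a Jordan block at $\mu\in\dC\cup\{\infty\}$, then
$\sN_k(T,\mu)=\sF_k$, and $\mu$ is the only eigenvalue of $T$.
\item If $T$ is a shift block, then $\ran T^k=\spn\{x_i:k\le i\le n\}$, and $T$
has no eigenvalues.
\end{enumerate}
Moreover, $\sH(T)=\sX$ unless $T$ is trivial.
\end{lemma}

\begin{proof}
(a) The pair $(\sum\xi_ix_i,\sum\eta_ix_i)$ belongs to $T$ if and only if
$\eta_i=\xi_{i+1}$ for $1\le i<n$. So $(x,y)\in T$ and $y\in\sF_{k-1}$ imply
$x\in\sF_k$, and $\ker T^k\subset\sF_k$ follows by induction. The defining chain
shows the reverse inclusion and $\sR_\infty(T)=\sX$. As $\eta_n$ is
unrestricted, $T$ contains the operator $L$ given by the companion matrix of
$(t-\la)^n$, for any $\la\in\dC$. From $(L-\la)^n=0$ one obtains
$\ker(T-\la)^n=\sX$.

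(b) Let $N$ be the nilpotent operator with $Nx_1=0$ and $Nx_i=x_{i-1}$ for
$i\geq2$. Then $T=N+\mu$ or, if $\mu=\infty$, $T=N^{-1}$. Hence
$\sN_k(T,\mu)=\ker N^k=\sF_k$. Since $N$ is nilpotent, there is no other
eigenvalue; for $\mu=\infty$ note that $(x,\la x)\in T$ means $x=\la Nx$.

(c) The operator $T$ maps $x_{i-1}$ to $x_i$, which gives $\ran T^k$. It raises
the largest index occurring in a nonzero vector of its domain, so it has no
eigenvalues.

Finally, in a nontrivial block each basis vector is an entry of the chain.
\end{proof}

\begin{proposition}\label{Prop:read}
Decompose $A$ as in Theorem~{\rm\ref{Thm:blocks}}. Let $\sX_S$, $\sX_\la$, and
$\sX_M$ be the sums of the spaces of the singular blocks, of the Jordan blocks
at $\la\in\dC\cup\{\infty\}$, and of the nontrivial shift blocks, respectively.
Then
\begin{equation}\label{spaces}
\begin{gathered}
\sR_c(A)=\sX_S,\qquad \sR_\la(A)=\sX_S\oplus\sX_\la,\\
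\sR_r(A)=\sX_S\oplus\bigoplus_\la\sX_\la,\qquad \sH(A)=\sR_r(A)\oplus\sX_M.
\end{gathered}
\end{equation}
In each of these three families, take the vector $x_k$ from every block of
length at least $k$. The classes of these vectors form a basis of $\sK_k(A)$
$(k\ge1)$, of $\sZ_k(A,\la)$ $(k\ge1)$, and of $\sM_k(A)$ $(k\ge0)$,
respectively.
\end{proposition}

\begin{proof}
By Subsection~\ref{Sub:red} it suffices to consider a single block $T$ in a
space $\sX$. A trivial block contributes nothing to any of these spaces. For
the other blocks, Lemma~\ref{Lem:single} gives the root spaces and the
following table; the quotients in \eqref{quot} that are not listed vanish.
\[
\begin{array}{l|c|c|l}
T&\sR_c(T)&\sR_r(T)&\text{quotient spaces}\\ \hline
\text{singular}&\sX&\sX&\sK_k(T)=\sF_k/\sF_{k-1}\\
\text{Jordan at }\mu&\{0\}&\sX&\sZ_k(T,\mu)=\sF_k/\sF_{k-1}\\
\text{nontrivial shift}&\{0\}&\{0\}&\sM_k(T)=\ran T^k/\ran T^{k+1}
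\end{array}
\]
Each listed quotient has the basis $[x_k]$ for $k\le n$ and vanishes for $k>n$.
\end{proof}

\section{Main result: Jordan-like decomposition}\label{Sec:main}

The next theorem is \cite[Thm.~6.1]{BSTW}. Items (e) and (f) give the structure
of the summands, as described in \cite[Thms.~3.2, 4.4--4.6, 5.2]{BSTW}.

\begin{theorem}\label{Thm:main}
Let $A$ be a linear relation in a finite-dimensional complex space $\sH$. Then
$\sigma_\pi(A)\cap\dC$ is a finite set $\{\la_1,\dots,\la_l\}$, and there is a
direct sum
\begin{equation}\label{mainH}
\sH(A)=\sR_c(A)\oplus\sX_{\la_1}(A)\oplus\cdots\oplus\sX_{\la_l}(A)
\oplus\sX_\infty(A)\oplus\sR_m(A)
\end{equation}
with respect to which $A$ has a reducing sum decomposition
\begin{equation}\label{mainA}
A=A_S\oplus J_{\la_1}(A)\oplus\cdots\oplus J_{\la_l}(A)\oplus J_\infty(A)\oplus A_M.
\end{equation}
Summands whose space is $\{0\}$ are omitted, and the following statements hold.
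\begin{enumerate}[\rm(a)]
\item $A_S$ is completely singular, and $\dom A_S=\ran A_S=\sR_c(A)$.
\item Each $J_{\la_j}(A)$ is a Jordan operator in $\sX_{\la_j}(A)$ corresponding
to $\la_j$.
\item $J_\infty(A)$ is a Jordan relation in $\sX_\infty(A)$. It is present if
and only if $\infty\in\sigma_\pi(A)$.
\item $A_M$ is a multishift in $\sR_m(A)$.
\item For $\la\in\sigma_\pi(A)$ one has $\sR_\la(A)=\sR_c(A)\oplus\sX_\la(A)$,
and the graph restriction $A_\la$ of $A$ to this space is $A_S\oplus J_\la(A)$.
Omitting the last summand in \eqref{mainH} and in \eqref{mainA} gives
$\sR_r(A)$ and the graph restriction $A_R$ of $A$ to $\sR_r(A)$.
\item The sequences $(B_k)$, $(W_k(\la))$, $(C_k)$ are nonincreasing and
finitely supported, and $C_0=C_1$. The spaces $\sR_c(A)$, $\sX_\la(A)$, and
$\sR_m(A)$ each have a basis $(x_k^i)$, indexed respectively by
\[
k\ge1,\ 1\le i\le B_k;\qquad k\ge1,\ 1\le i\le W_k(\la);\qquad k\ge0,\ 1\le i\le C_k.
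\]
For fixed $k$ the classes $[x_k^i]$ form a basis of $\sK_k(A)$, $\sZ_k(A,\la)$,
and $\sM_k(A)$, respectively. For fixed $i$ the vectors $x_k^i$ define a
singular block, a Jordan block at $\la$, and a shift block, respectively, and
these blocks span $A_S$, $J_\la(A)$, and $A_M$. In particular,
\[
\dim A_S=B_1+\sum_{k\ge1}B_k,\quad \dim J_\la(A)=\sum_{k\ge1}W_k(\la),\quad
\dim A_M=\sum_{k\ge1}C_k.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Decompose $A$ by Theorem~\ref{Thm:blocks}. Let $A_S$, $J_\la(A)$, and $A_M$ be
the sums of the singular blocks, of the Jordan blocks at $\la$, and of the
nontrivial shift blocks, and put $\sX_\la(A)=\sX_\la$ and $\sR_m(A)=\sX_M$. By
\eqref{spaces}, $\la\in\sigma_\pi(A)$ if and only if $\sX_\la\ne\{0\}$. Hence
$\sigma_\pi(A)$ is finite, and \eqref{spaces} gives \eqref{mainH},
\eqref{mainA}, and (e). Statements (a)--(d) hold for single blocks by their
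definition and Lemma~\ref{Lem:single}, and they pass to reducing sums by
Subsection~\ref{Sub:red}.

By Proposition~\ref{Prop:read}, the numbers $B_k$, $W_k(\la)$, and $C_k$ count
the nontrivial blocks of the respective type that have length at least $k$.
This gives the assertions about the sequences in (f). Number the blocks of each
type in order of decreasing length, and let $x_k^i$ be the vector $x_k$ of the
$i$th block. By the same proposition these are the required bases. The
dimension formulas hold since a singular block of length $n$ has dimension
$n+1$, and every other block of length $n$ has dimension~$n$.
\end{proof}

\begin{remark}
As in \cite{BSTW}, the complements may be chosen independently of each other.
Take any reducing sums $A_\la=A_S\oplus\widetilde J_\la$ and
$A=A_R\oplus\widetilde A_M$ with respect to
$\sR_\la(A)=\sR_c(A)\oplus\widetilde\sX_\la$ and
$\sH(A)=\sR_r(A)\oplus\widetilde\sR_m$. By (e), substituting the new summands
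changes neither the sums in \eqref{mainH} and \eqref{mainA} nor the dimensions
of the terms, so both decompositions persist. The projections along $\sR_c(A)$
and $\sR_r(A)$ carry $\widetilde J_\la$ and $\widetilde A_M$ isomorphically onto
$J_\la(A)$ and $A_M$, so (b)--(d) persist as well.
\end{remark}

Two relations $A$ and $\widetilde A$ in $\sH$ are \emph{strictly equivalent} if
$\widetilde A=\{(\Phi x,\Phi y):(x,y)\in A\}$ for an invertible operator $\Phi$
on $\sH$. The Weyr characteristic determines \eqref{mainA} up to this
equivalence; cf.\ \cite{GMPT} and \cite[Thms.~6.6, 6.7]{BSTW}.

\begin{theorem}\label{Thm:unique}
The Weyr characteristic is a complete invariant for the strict equivalence of
linear relations in $\sH$. A family of nonincreasing sequences $(B_k)_{k\ge1}$,
$(W_k(\la))_{k\ge1}$, $\la\in\dC\cup\{\infty\}$, and $(C_k)_{k\ge0}$ of
nonnegative integers is the Weyr characteristic of a relation in $\sH$ if and
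only if $C_0=C_1$ and the sum of all entries is at most $\dim\sH$.
\end{theorem}

\begin{proof}
A strict equivalence induces isomorphisms of the spaces \eqref{quot}, so it
preserves the Weyr characteristic. Conversely, by Proposition~\ref{Prop:read},
any decomposition into blocks contains exactly
\[
B_n-B_{n+1},\qquad W_n(\la)-W_{n+1}(\la),\qquad C_n-C_{n+1}
\]
blocks of length $n\ge1$ of the respective types. The sum of all entries of
the Weyr characteristic is $\dim\sH(A)$, and the number of trivial blocks is
$\dim\sH-\dim\sH(A)$. Hence the blocks of two relations with the same Weyr
characteristic can be matched by type and length, and mapping basis to basis
defines $\Phi$. The stated conditions are necessary by this count and
Theorem~\ref{Thm:main}\,(f). If they hold, the sum of blocks with the above
multiplicities, completed by trivial blocks, has the prescribed Weyr
characteristic.
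\end{proof}

\begin{remark}
The example in \cite[Section~6]{BSTW} illustrates the construction. Let $a,b,c$
be a basis of $\sH$ and $A=\spn\{(0,a),(a,b),(b,0),(a,c)\}$. For $x_1=b$ the
smallest number with \eqref{stop} is $n=2$, and one may take $x_2=a$. The
functionals $f_1$ and $f_2$ with values $0,1,1$ and $1,0,0$ at $a,b,c$ complete
a matched pair. Thus $\sY=\spn\{c-b\}$, and $A$ is the reducing sum of a
singular block in $\spn\{a,b\}$ and the Jordan block $\spn\{(0,c-b)\}$
at~$\infty$.
\end{remark}

\begin{remark}
Lemmas~\ref{Lem:split} and~\ref{Lem:exist} hold over every field, and they split
off blocks until an invertible operator remains. Theorem~\ref{Thm:blocks} also
yields the Kronecker form of a pencil $sE-F$ with $E,F\in\dC^{p\times q}$.
Indeed, $\ker E\cap\ker F$ accounts for the zero columns, and
$z\mapsto(Ez,Fz)$ identifies a complement of this space with a relation in
$\dC^p$. The pairs and the vectors of its blocks are bases in which the pencil
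consists of Kronecker blocks.
\end{remark}

\begin{remark}
The proof may be compared with the route through pencils. Gantmacher
\cite[Ch.~XII]{G} obtains a block triangular form from a polynomial null vector
of minimal degree, removes the off-diagonal block by solving a linear system,
and treats regular pencils separately. The short geometric proof of de Seguins
Pazzis \cite[Section~4]{dSP} constructs bases adapted to two towers of
subspaces by one downward induction, corrects a complement by a second one, and
then applies the Fitting and Jordan decompositions. In Section~\ref{Sec:split}
no bases adapted to a filtration are chosen and nothing is corrected
afterwards. The triangular matrix $G$ gives the linear independence, and
\eqref{key} gives the complement, for all types of blocks at once.

Apart from the method of \cite{P,dB}, the following ingredients have
precedents. The passage to $A'$ in Lemma~\ref{Lem:exist} corresponds to the
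transposition of the pencil in \cite{G,dSP}. Step~1 of that lemma is a known
fact from the Gelfand--Ponomarev theory of relations; it appears, with
essentially the same argument, in the exposition \cite[Section~1.2]{MY}.
Extracting one block at a time, starting from a vector in a kernel, is also the
strategy of Kozlov \cite{K} for pairs of skew-symmetric forms, where the
complement is built up step by step.
\end{remark}

\end{document}
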